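\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{xmpl}{Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ex}{E}

\begin{document}

\title{A Sharp Uncertainty Principle for Random Supports in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pair $(A,B)$ of subsets of $\zz_n$ is said to be annihilating over a field $F$ if no nonzero vector supported in $A$ has its discrete Fourier transform supported in $B$. This requires $|A|+|B|\le n$. Over the complex numbers the condition is also sufficient when $n$ is prime, but over finite fields it is far from sufficient. In this paper, we determine the threshold for random pairs in every characteristic. For every length $n$ and every field containing a primitive $n$-th root of unity, a random pair with $|A|+|B|\le(1-\epsilon)n$ is annihilating except with probability $\exp(-\Omega_\epsilon(\sqrt n))$. Both the leading constant $1$ and the order $\sqrt n$ are best possible. Consequently, almost all $q$-ary cyclic codes with length $n\mid q-1$ achieve the capacity of the erasure channel under block decoding, uniformly in $q$. Moreover, we show that for almost every set of at most $n^\delta$ exponents, $\delta<1$, all nonzero polynomials with these exponents vanish at no more than $(\frac{1+\delta}{2}+o(1))n$ of the $n$-th roots of unity. Thus the finite-field Descartes rule conjectured by Li and Wu holds for almost all exponent sets. Its worst case remains open.
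\end{abstract}

\section{Introduction}
In coding theory, the discrete Fourier transform links the weight of a vector to the dimension of the cyclic code that it generates \cite{MacWilliams}. Let $F$ be a field containing a primitive $n$-th root of unity $\omega$. The transform of $f\in F^{\zz_n}$ is $\hat f(j)=\sum_{x\in\zz_n}f(x)\omega^{jx}$, and $\supp\hat f$ is called the \emph{spectrum} of $f$. For $A,B\subseteq\zz_n$, let
$$
V(A,B)=\{f\in F^{\zz_n}\mid \supp f\subseteq A,\ \supp\hat f\subseteq B\}.
$$
The pair $(A,B)$ is called \emph{annihilating} if $V(A,B)=0$. Equivalently, the submatrix $(\omega^{jx})_{j\notin B,\,x\in A}$ of the Fourier matrix has full column rank, or the cyclic code $V(\zz_n,B)$ corrects the erasure pattern $A$. By counting dimensions, an annihilating pair satisfies
\begin{equation}\label{singleton}
|A|+|B|\le n.
\end{equation}
An uncertainty principle is a sufficient condition for a pair to be annihilating. The condition $|A||B|<n$ of Donoho and Stark \cite{DS} is valid over every field.

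Much more is known over the complex numbers. When $n$ is prime, Chebotarev's theorem shows that (\ref{singleton}) is sufficient \cite{Tao,GGI}. When $n$ is composite, subgroups give small pairs which are not annihilating, and Donoho and Stark conjectured that random sets behave far better than arbitrary ones. Cand\`es and Romberg \cite{CR} confirmed this for $|A|+|B|\le cn/\sqrt{\log n}$. Tropp \cite{Tropp} reached $|A|+|B|\le cn$, for a small constant $c$, when both sets are random. Farrell \cite{Farrell} found the limiting distribution of the singular values of a random Fourier submatrix. These three works rest on norms and moments, which have no counterpart in positive characteristic.

Over finite fields, (\ref{singleton}) is not sufficient even for prime $n$ \cite{GGI,EKL}. Evra, Kowalski and Lubotzky \cite{EKL} asked how much of the additive uncertainty principle survives in positive characteristic, and related this question to the existence of good cyclic codes. For prime $n$, positive answers are known for vectors of very small weight \cite{Kelley,QRS}, and for characteristics which are enormous compared with $n$ \cite{Zhang,MR}. Recently, in their study of identity testing, Li and Wu \cite{LiWu} conjectured a finite-field Descartes rule (see also \cite{MR}): there are constants $\delta,\eta>0$ such that, for large primes $n$ and $p$ with $n\mid p-1$, a nonzero polynomial over $\ff_p$ of degree less than $n$ with at most $n^\delta$ terms has at most $(1-\eta)n$ roots among the $n$-th roots of unity. The known bound for $k$ terms has order $n^{1-1/(k-1)}$ \cite{Kelley,LiWu}, which gives such a conclusion only for $k=O(\log n)$. Malavolta and Rosen \cite{MR} proved a version in which the polynomial has fixed integer coefficients and $p$ is random. As far as we know, no bound of linear order has been proved in general positive characteristic even for random pairs $(A,B)$.

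In this paper, we settle the random case up to a term $o(n)$. Theorem \ref{main} and Corollary \ref{fixed} show that a random pair with
\begin{equation}\label{threshold}
|A|+|B|\le(1-\epsilon)n
\end{equation}
is annihilating except with probability $\exp(-c\sqrt n)$, where $c>0$ depends only on $\epsilon$. There is no condition on the factorization of $n$, or on the size or the characteristic of $F$. In addition, Theorem \ref{descartes} proves the conclusion of the Li--Wu conjecture for almost all exponent sets, simultaneously for all coefficients, for every $\delta<1$ and every $\eta<(1-\delta)/2$. We do not prove that conjecture for all exponent sets, and our results do not give good cyclic codes over a fixed field.

The proofs have two ingredients. The first is a bound, independent of the field, on the number of sets which are spectra of sparse vectors. It combines Prony's method, as used in the decoding of BCH codes \cite{MacWilliams}, with a degree count in the spirit of the zero-pattern bounds of Heintz \cite{Heintz} and of R\'onyai, Babai and Ganapathy \cite{RBG}. The second is the estimate $\Ex\dim V(A,B)=o(n)$. Here we follow the method of Kudekar \emph{et al.} \cite{Kudekar}, who combined symmetry, a sharp threshold theorem and an area identity. When $n$ has small divisors, symmetry does not control the frequencies of small order, and we treat them by a separate argument based on Harris's inequality.

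Section \ref{prelim} collects the known facts that we need. Section \ref{count} counts the spectra of sparse vectors and deduces the result on sparse polynomials. Section \ref{random} proves the uncertainty principle for random supports and applies it to cyclic codes. Section \ref{conclusion} lists what is left open.

\section{Preliminaries}\label{prelim}
Throughout the paper, $F$ contains a primitive $n$-th root of unity $\omega$, so $n$ is invertible in $F$. All constants, all terms $o(1)$ and all lower bounds on $n$ are independent of $F$ and $\omega$.

\subsection{Cyclic codes and the Fourier transform}
The inversion formula is $f(x)=n^{-1}\sum_j\hat f(j)\omega^{-jx}$. In particular, the spectrum of $\hat f$ is $-\supp f$. The cyclic codes of length $n$ over $F$ are the spaces $\cC_B=V(\zz_n,B)$, and $\dim\cC_B=|B|$. For $t\in\zz_n$ and a unit $u\in\zz_n$, we use the following three symmetries.
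\begin{enumerate}
\item \emph{Translation.} The transform of $f(x-t)$ is $\omega^{jt}\hat f(j)$. This maps $V(A,B)$ onto $V(A+t,B)$.
\item \emph{Modulation.} The transform of $\omega^{tx}f(x)$ is $\hat f(j+t)$. This maps $V(A,B)$ onto $V(A,B-t)$.
\item \emph{Dilation.} The transform of $f(u^{-1}x)$ is $\hat f(uj)$. This maps $V(A,B)$ onto $V(uA,u^{-1}B)$.
\end{enumerate}

For $s=(s_0,\dots,s_{2\ell-1})$, let $H(s)=(s_{t+i})_{0\le t<\ell,\,0\le i\le\ell}$ be its $\ell\times(\ell+1)$ Hankel matrix. We identify a polynomial of degree at most $\ell$ with its coefficient vector. The next lemma is the classical basis of Prony's method.

\begin{lemma}\label{prony}
Let $f\ne0$ have spectrum $U$, and let $\ell=|U|$. For $x\in\zz_n$, put $s_t=f(x+t)$, $0\le t<2\ell$, where the argument of $f$ is read modulo $n$. Then $H(s)$ has rank $\ell$, and its kernel is spanned by $\Lambda_U(X)=\prod_{j\in U}(X-\omega^{-j})$.
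\end{lemma}
\begin{IEEEproof}
By inversion, $s_t=\sum_{j\in U}c_j\omega^{-jt}$ with all $c_j\ne0$. The $t$-th entry of $H(s)\Lambda$ is $\sum_{j\in U}c_j\Lambda(\omega^{-j})\omega^{-jt}$. Since the Vandermonde matrix $(\omega^{-jt})_{0\le t<\ell,\,j\in U}$ is invertible, $H(s)\Lambda=0$ if and only if $\Lambda(\omega^{-j})=0$ for all $j\in U$.
\end{IEEEproof}

\subsection{Degrees of projective varieties}
We need the following forms of B\'ezout's theorem, which hold over an algebraically closed field of any characteristic \cite[Chs.~8 and 12]{Fulton}.

\begin{lemma}\label{bezout}
Let $Y\subseteq\pp^\ell$ be an irreducible variety of dimension $r$.
\begin{enumerate}
\item A general linear subspace of codimension $r$ meets $Y$ in $\deg Y$ distinct points, all lying in any prescribed dense open subset of $Y$.
\item If $r\ge1$ and a hyperplane $h$ does not contain $Y$, then the irreducible components of $Y\cap h$ have dimension $r-1$, and their degrees sum to at most $\deg Y$.
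\item The number of isolated common zeros in $\pp^u\times\pp^v$ of $u+v$ bihomogeneous forms with bidegrees $(d_i,d_i')$ is at most the coefficient of $x^uy^v$ in $\prod_i(d_ix+d_i'y)$.
\end{enumerate}
\end{lemma}

\subsection{Increasing events}
For $a,b\in[0,1]$, a \emph{random pair with densities $(a,b)$} is obtained by putting each $x\in\zz_n$ in $A$ with probability $a$, and each $j\in\zz_n$ in $B$ with probability $b$, all independently. It is thus described by $n$ \emph{position bits} and $n$ \emph{frequency bits}. An event is \emph{increasing} if it is preserved when $A$ and $B$ are enlarged. The \emph{influence} of a bit on an event is the probability that changing this bit changes whether the event occurs. For any real function $G$ of the pair, the Margulis--Russo formula is
\begin{equation}\label{russo}
\frac{\partial}{\partial b}\Ex G=\sum_{j\in\zz_n}\Ex\big[G(A,B\cup\{j\})-G(A,B\setminus\{j\})\big],
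\end{equation}
and similarly for $a$. Hence the influences on an increasing event $\cE$ sum to $(\partial_a+\partial_b)\Pr(\cE)$. Harris's inequality \cite{Harris} states that $\Pr(\cE\cap\cE')\ge\Pr(\cE)\Pr(\cE')$ for increasing events $\cE$ and $\cE'$.

The second part of the next lemma is Russo's approximate zero-one law \cite{Russo,Talagrand}. Since we have two densities, we include its derivation from Friedgut's junta theorem.

\begin{lemma}\label{sharp}
For every $0<\lambda<1/2$ there is $\gamma(\lambda)>0$ such that the following hold for all $n$, all $a,b\in[\lambda,1-\lambda]$ and every increasing event $\cE$.
\begin{enumerate}
\item If $N$ bits have the same influence, then this influence is at most $\sqrt{2/(\lambda N)}$.
\item If $\lambda\le\Pr(\cE)\le1-\lambda$ and every influence is at most $\gamma(\lambda)$, then the influences sum to at least $1/\lambda$.
\end{enumerate}
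\end{lemma}
\begin{IEEEproof}
Let $g$ be the indicator of $\cE$. A bit $\xi$ with mean $p$ and influence $I$ satisfies $\Ex[g(\xi-p)]=p(1-p)I$. Bessel's inequality gives $\sum p(1-p)I^2\le1$, where the sum is over all bits. This proves 1).

For 2), regard the two bits with index $i$ as one coordinate with values in $\{0,1\}^2$. Each value has probability at least $\lambda^2$. Let $v_i$ be the expected variance of $g$ in this coordinate when the others are fixed. By the Efron--Stein inequality, $v_i$ is at most the sum of the influences of the two bits. Suppose that the influences sum to less than $1/\lambda$, so that $\sum_iv_i<1/\lambda$. The junta theorem for product spaces \cite{Friedgut}, \cite[Sec.~10.3]{ODonnell} then gives a Boolean function $h$, depending only on a set $J$ of at most $J_0(\lambda)$ coordinates, with $\Pr(g\ne h)\le\lambda/8$. Conditioning on the coordinates outside $J$, and using the Efron--Stein inequality again, we obtain
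$$
\lambda/2\le\Var g\le\sum_{i\in J}v_i+\Ex(g-h)^2\le2\gamma(\lambda)J_0(\lambda)+\lambda/8.
$$
This is false for $\gamma(\lambda)=\lambda/(8J_0(\lambda))$.
\end{IEEEproof}

\section{The Number of Spectra of Sparse Vectors}\label{count}
In this section, we show that few sets are spectra of vectors of small relative weight. By Lemma \ref{prony}, a spectrum of size $\ell$ is determined by any $2\ell$ consecutive entries of the vector, and most of these entries can be taken to be zero. Listing the values of the remaining entries would give a bound depending on $|F|$. We regard them instead as parameters of a variety.

\begin{lemma}\label{cut}
Let $Y\subseteq\pp^\ell$ be an irreducible variety of dimension $r$, and let $h_1,\dots,h_n$ be hyperplanes. Call a point $y$ \emph{special} if the intersection of those $h_i$ which contain $y$ is $\{y\}$. Then $Y$ contains at most $\binom nr\deg Y$ special points.
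\end{lemma}
\begin{IEEEproof}
Given a special point $y\in Y$, define a chain $Y=Y_0\supset Y_1\supset\dots\supset Y_r=\{y\}$ as follows. For $1\le t\le r$, let $i_t$ be the least index such that $h_{i_t}$ contains $y$ but not $Y_{t-1}$. It exists because $y$ is special and $\dim Y_{t-1}\ge1$. Let $Y_t$ be an irreducible component of $Y_{t-1}\cap h_{i_t}$ containing $y$. Every $h_i$ with $y\in h_i$ and $i\le i_t$ contains $Y_t$, so $i_1<i_2<\dots<i_r$.

There are $\binom nr$ such sequences. Fix one of them. By Lemma \ref{bezout}, part 2), and induction on $t$, the degrees of all the varieties which occur as $Y_t$ sum to at most $\deg Y$. For $t=r$, this leaves at most $\deg Y$ points.
\end{IEEEproof}

\begin{lemma}\label{degree}
Let $T\subseteq\{0,\dots,2\ell-1\}$ have size $m\ge1$, and let $\pp^{m-1}$ be the projective space of sequences $s$ over $\overline F$ supported in $T$. Suppose that the open set $O\subseteq\pp^{m-1}$ on which $H(s)$ has rank $\ell$ is nonempty. Let $\psi:O\to\pp^\ell$ send $s$ to the kernel of $H(s)$, and let $Y_T$ be the closure of $\psi(O)$. Then $Y_T$ is irreducible, its dimension $r$ is at most $m-1$, and $\deg Y_T\le\binom\ell r$.
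\end{lemma}
\begin{IEEEproof}
The map $\psi$ is a morphism, given by the signed maximal minors of $H(s)$. Since $O$ is irreducible of dimension $m-1$, the first two claims follow. Each fiber $\psi^{-1}(\Lambda)$ is an open subset of the linear space $\{s\mid H(s)\Lambda=0\}$. For $\Lambda$ in a dense open subset $Y'$ of $Y_T$, it is nonempty of dimension $m-1-r$.

Choose a linear subspace $L\subseteq\pp^\ell$ of codimension $r$ which meets $Y_T$ in $\deg Y_T$ points, all in $Y'$. A general linear subspace $L'\subseteq\pp^{m-1}$ of codimension $m-1-r$ meets the fiber over each of these points exactly once. Consider the system
$$
H(s)\Lambda=0,\qquad \Lambda\in L,\qquad s\in L'
$$
on $\pp^{m-1}\times\pp^\ell$. It has exactly $\deg Y_T$ solutions with $s\in O$, and they are isolated because $O$ is open. It consists of $\ell$ forms of bidegree $(1,1)$, $r$ forms of bidegree $(0,1)$ and $m-1-r$ forms of bidegree $(1,0)$. The coefficient of $x^{m-1}y^\ell$ in $(x+y)^\ell y^rx^{m-1-r}$ is $\binom\ell r$, and Lemma \ref{bezout}, part 3), finishes the proof.
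\end{IEEEproof}

\begin{proposition}\label{spectra}
Let $0<\eta\le1/2$ and $1\le\ell\le n$. Let $N(\ell,\eta)$ be the number of sets of size $\ell$ which are the spectrum of some $f\in F^{\zz_n}$ with $|\supp f|\le\eta n$. Then $N(\ell,\eta)=0$ if $2\eta\ell<1$, and in all cases
\begin{equation}\label{two bounds}
N(\ell,\eta)\le8^\ell n^{2\eta\ell-1},\qquad N(\ell,\eta)\le\left(\frac{6n}{\eta^3\ell}\right)^{2\eta\ell}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $m=\lfloor2\eta\ell\rfloor$, and let $f$ be such a vector, with spectrum $U$. On average over $x\in\zz_n$, the sequence $s=(f(x+t))_{0\le t<2\ell}$ has at most $2\eta\ell$ nonzero entries. So for some $x$ it is supported in a set $T$ of size $m$. By Lemma \ref{prony}, $s\ne0$, whence $m\ge1$, and $\Lambda_U\in Y_T$.

Consider the $n$ hyperplanes $\{\Lambda\mid\Lambda(\omega^{-j})=0\}$, $j\in\zz_n$, in $\pp^\ell$. The point $\Lambda_U$ is special for them, and it determines $U$. Summing the bounds of Lemmas \ref{cut} and \ref{degree} over $T$, we get
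\begin{equation}\label{raw}
N(\ell,\eta)\le\binom{2\ell}{m}\max_{0\le r\le m-1}\binom nr\binom\ell r.
\end{equation}
The three binomial coefficients are at most $4^\ell$, $n^{m-1}$ and $2^\ell$, which gives the first bound. For the second, use $\binom Mi\le(eM/\tau)^\tau$ for $0\le i\le\tau\le M$, with $\tau=2\eta\ell\le\ell$. The right side of (\ref{raw}) is then at most
$$
\left(\frac e\eta\cdot\frac{en}{2\eta\ell}\cdot\frac e{2\eta}\right)^{2\eta\ell},
$$
and $e^3/4<6$.
\end{IEEEproof}

The first bound in (\ref{two bounds}) already gives the result on sparse polynomials. Exponents are taken in $\{0,\dots,n-1\}$.

\begin{theorem}\label{descartes}
Let $0<\delta<1$ and $0<\eta<(1-\delta)/2$, and put $\theta=1-\delta-2\eta$. Suppose that $n^\theta\ge16$ and $1\le k\le n^\delta$. Then all but a fraction $1/n$ of the sets $B$ of $k$ exponents have the following property: every nonzero polynomial $\sum_{j\in B}c_jX^j$ over $F$ has fewer than $(1-\eta)n$ roots among the $n$-th roots of unity.
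\end{theorem}
\begin{IEEEproof}
Let $P$ be a nonzero polynomial with at least $(1-\eta)n$ such roots, and let $U$ be the set of exponents of its nonzero terms. The vector $f(x)=P(\omega^x)$ has weight at most $\eta n$ and spectrum $-U$. Hence at most $N(\ell,\eta)$ sets $U$ of size $\ell$ arise in this way. A uniformly random set $B$ of size $k$ contains a given one with probability at most $(k/n)^\ell\le n^{-(1-\delta)\ell}$. Therefore the property fails with probability at most
$$
\sum_{\ell\ge1}8^\ell n^{2\eta\ell-1}n^{-(1-\delta)\ell}=\frac1n\sum_{\ell\ge1}(8n^{-\theta})^\ell\le\frac1n.
$$
\end{IEEEproof}

{\em Remark 1:} If all $k$ coefficients are required to be nonzero, only the term $\ell=k$ occurs, and the exceptional fraction is at most $(8n^{-\theta})^k/n$.

The next example shows that, for general lengths, the range of $\eta$ in Theorem \ref{descartes} is optimal within a factor $2$.

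\begin{xmpl}
Fix an integer $d\ge2$ and $\delta$ slightly larger than $1-1/d$, and let $n$ be a large multiple of $d$. A random set of $\lfloor n^\delta\rfloor$ exponents contains a coset of the subgroup of order $d$ with probability tending to $1$. The corresponding polynomial $X^j(X^n-1)/(X^{n/d}-1)$ has $(1-1/d)n$ roots among the $n$-th roots of unity.
\end{xmpl}

\section{The Uncertainty Principle for Random Supports}\label{random}
In this section, we prove that a random pair satisfying (\ref{threshold}) is annihilating. We show in Subsection \ref{dimension} that $V(A,B)$ has dimension $o(n)$, and in Subsection \ref{weights} that its nonzero vectors have linear weight. A space with both properties vanishes when a small fraction of $A$ is deleted at random, which gives the theorem in Subsection \ref{final}.

\subsection{The expected dimension}\label{dimension}
For a random pair with densities $(a,b)$, let $K(a,b)=n^{-1}\Ex\dim V(A,B)$. Consider the increasing event
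$$
\cE=\{\text{some } f\in V(A,B\cup\{0\})\text{ has }\hat f(0)\ne0\},
$$
and put $\beta(a,b)=\Pr(\cE)$. The difference $\dim V(A,B\cup\{j\})-\dim V(A,B\setminus\{j\})$ is $1$ if some $f\in V(A,B\cup\{j\})$ has $\hat f(j)\ne0$, and is $0$ otherwise. By modulation, its expectation is $\beta(a,b)$ for every $j$. Since $K(a,0)=0$ and $K(a,1)=a$, formula (\ref{russo}) gives
\begin{equation}\label{area}
K(a,b)=\int_0^b\beta(a,b')\,db',\qquad\int_0^1\beta(a,b)\,db=a.
\end{equation}

We will show that $\beta$ is close to $0$ or $1$ at most points. This requires all influences on $\cE$ to be small. The dilation orbit of a frequency such as $n/2$ is short, so symmetry alone does not bound its influence. The following lemma covers these frequencies. Let $I_j(a,b)$ be the influence of the frequency bit $j$ on $\cE$.

\begin{lemma}\label{small order}
As $n\to\infty$, we have $\int_0^1I_j(a,b)\,da=o(1)$, uniformly in $j\ne0$ and $b$.
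\end{lemma}
\begin{IEEEproof}
Fix $j\ne0$ and a set $B$, and let only $A$ be random. It suffices to bound the integral of the conditional influence $\iota(a)$ uniformly in $j$ and $B$. Define
$$
\Pi(A)=\{(\hat f(0),\hat f(j))\mid f\in V(A,B\cup\{0,j\})\}\subseteq F^2.
$$
This subspace grows with $A$. When the bit $j$ is set to $1$, the event $\cE$ occurs if and only if $\Pi(A)$ contains a vector with nonzero first entry. When it is set to $0$, the event occurs if and only if $(1,0)\in\Pi(A)$. Hence $\iota(a)$ is the probability that $\Pi(A)$ is a line spanned by $(1,z)$ for some $z\in F^*$.

Let $d\ge2$ be the order of $\omega^j$. By translation, $\Pi(A+t)$ is obtained from $\Pi(A)$ by multiplying second entries by $\omega^{jt}$. So the probability that $\Pi(A)$ is spanned by $(1,z)$ is constant on each coset of $\langle\omega^j\rangle$ in $F^*$. Partition $F^*$ into sets $Z_1$ and $Z_2$ which contain, respectively, $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ elements of every coset. Both numbers are at least $d/3$. For $i=1,2$, let
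$$
\cX_i=\{(1,z)\in\Pi(A)\text{ for some }z\in Z_i\}.
$$
These events are increasing, and their intersection is the event $\Pi(A)=F^2$. If the latter has probability $\phi(a)$, then $\Pr(\cX_i)\ge\phi(a)+\iota(a)/3$. Harris's inequality gives $\phi\ge(\phi+\iota/3)^2$, and therefore
\begin{equation}\label{harris}
\iota\le3(\sqrt\phi-\phi)\le3\sqrt{\phi(1-\phi)}.
\end{equation}

Fix $0<\lambda<1/2$. The event $\Pi(A)=F^2$ is increasing and invariant under translations of $A$, so all $n$ position bits have the same influence on it. By Lemma \ref{sharp}, for large $n$ we have $\phi'(a)\ge1/\lambda$ whenever both $a$ and $\phi(a)$ lie in $[\lambda,1-\lambda]$. Since $\phi$ is nondecreasing with values in $[0,1]$, these $a$ form a set of measure at most $\lambda$. Thus $\phi(1-\phi)\le\lambda$ outside a set of measure at most $3\lambda$. By (\ref{harris}), $\int_0^1\iota(a)\,da\le3\lambda+3\sqrt\lambda$. As $\lambda$ is arbitrary, the lemma follows.
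\end{IEEEproof}

\begin{lemma}\label{zero one}
As $n\to\infty$, we have $\int_0^1\!\int_0^1\beta(1-\beta)\,da\,db=o(1)$.
\end{lemma}
\begin{IEEEproof}
Fix $0<\lambda<1/2$, and let $\gamma=\gamma(\lambda)$ and $Q=[\lambda,1-\lambda]^2$. We first bound the influences on $\cE$ at the points of $Q$.

The event $\cE$ is invariant under translations of $A$. By Lemma \ref{sharp}, part 1), every position bit has influence at most $\gamma$ when $n$ is large. The event is also invariant under $(A,B)\mapsto(uA,u^{-1}B)$ for each unit $u$. The units act transitively on the $\varphi(d)$ elements of additive order $d$ in $\zz_n$, where $\varphi$ is Euler's function. Since $\varphi(d)\to\infty$, there is $d_0=d_0(\lambda)$ such that every frequency of order greater than $d_0$ has influence at most $\gamma$. The frequency $0$ has influence $0$. At most $d_0^2$ frequencies remain. By Lemma \ref{small order} and Markov's inequality, the points at which one of them has influence greater than $\gamma$ form a set of measure $o(1)$.

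Next, the influences sum to $(\partial_a+\partial_b)\beta$, whose integral over $[0,1]^2$ is at most $2$. So this sum is less than $1/\lambda$ outside a set of measure $2\lambda$. The complement of $Q$ has measure at most $4\lambda$. At every point outside these three exceptional sets, Lemma \ref{sharp}, part 2), gives $\beta(1-\beta)\le\lambda$. The integral is therefore at most $7\lambda+o(1)$.
\end{IEEEproof}

\begin{proposition}\label{small dimension}
As $n\to\infty$, we have $K(a,b)=o(1)$, uniformly for $a+b\le1$.
\end{proposition}
\begin{IEEEproof}
Since $K$ is nondecreasing in $b$, it suffices to bound $\kappa(a)=K(a,1-a)$. By (\ref{area}),
$$
\kappa(a)=\int_0^{1-a}\beta(a,b)\,db=\int_{1-a}^1(1-\beta(a,b))\,db.
$$
Put $\beta_0=\beta(a,1-a)$. As $\beta$ is nondecreasing in $b$,
$$
\int_0^1\beta(1-\beta)\,db\ge(1-\beta_0)\kappa(a)+\beta_0\kappa(a)=\kappa(a).
$$
Hence $\int_0^1\kappa(a)\,da=o(1)$ by Lemma \ref{zero one}. Both partial derivatives of $K$ lie in $[0,1]$ by (\ref{russo}), so $\kappa$ is $1$-Lipschitz. It is nonnegative and vanishes at $0$ and $1$. Therefore $(\max\kappa)^2\le\int_0^1\kappa(a)\,da=o(1)$.
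\end{IEEEproof}

\subsection{The minimum weight}\label{weights}
We now use the second bound in (\ref{two bounds}). Its advantage is that it loses no factor $\log n$ in the exponent when both supports have linear size.

\begin{proposition}\label{large weight}
For every $0<\rho<1$ there is $\eta_0>0$ with the following property. If $a,b\le\rho$, then, except with probability at most $n^2\rho^{\sqrt{n/8}}$, every nonzero $f\in V(A,B)$ satisfies $|\supp f|>\eta_0n$ and $|\supp\hat f|>\eta_0n$.
\end{proposition}
\begin{IEEEproof}
Choose $0<\eta_0\le1/2$ such that $(6/\eta^4)^{2\eta}\le\rho^{-1/2}$ for all $0<\eta\le\eta_0$. Fix $1\le w,\ell\le n$ with $\min(w,\ell)\le\eta_0n$. We bound the probability that $V(A,B)$ contains a vector of weight $w$ whose spectrum has size $\ell$.

\textbf{Case 1:} $w\le\ell$. Put $\eta=w/n\le\eta_0$. Since $n/\ell\le1/\eta$, Proposition \ref{spectra} gives
$$
N(\ell,\eta)\le(6/\eta^4)^{2\eta\ell}\le\rho^{-\ell/2}.
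$$
Each of these spectra lies in $B$ with probability at most $\rho^\ell$. Moreover, there are none unless $2w\ell\ge n$, which implies $\ell\ge\sqrt{n/2}$. So the probability is at most $\rho^{\sqrt{n/8}}$.

\textbf{Case 2:} $\ell<w$. The vector $\hat f$ has weight $\ell$, and its spectrum is a subset of $-A$ of size $w$. The argument of Case 1, applied to $\hat f$, gives the same bound.

Summing over the at most $n^2$ pairs $(w,\ell)$ proves the proposition.
\end{IEEEproof}

\subsection{The sharp threshold}\label{final}

\begin{theorem}\label{main}
For every $0<\epsilon<1$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $F$ be any field containing a primitive $n$-th root of unity. If $a+b\le1-\epsilon$, then a random pair $(A,B)$ with densities $(a,b)$ satisfies
$$
\Pr\big(V(A,B)\ne0\big)\le\exp(-c\sqrt n).
$$
\end{theorem}
\begin{IEEEproof}
Put $a'=a+\epsilon/2$ and $\rho=1-\epsilon/2$, and let $\eta_0$ be given by Proposition \ref{large weight}. Put $\sigma=\eta_0\epsilon/4$. Take a random pair $(A',B)$ with densities $(a',b)$, and obtain $A$ by deleting each element of $A'$ independently with probability $\epsilon/(2a')\ge\epsilon/2$. Then $(A,B)$ is a random pair with densities $(a,b)$.

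By Proposition \ref{small dimension}, $\Ex\dim V(A',B)\le\sigma n/2$ for large $n$. Changing one of the $2n$ bits changes the dimension by at most $1$. The bounded differences inequality \cite{McDiarmid} therefore gives
$$
\Pr\big(\dim V(A',B)>\sigma n\big)\le\exp(-\sigma^2n/4).
$$
Since $a',b\le\rho$, Proposition \ref{large weight} also applies to $(A',B)$. Fix a pair for which $\dim V(A',B)\le\sigma n$ and every nonzero vector of $V(A',B)$ has weight greater than $\eta_0n$.

We reveal the deletions one position at a time. Let $W$ be the space of vectors in $V(A',B)$ which vanish at the positions found so far to be deleted. At every stage $V(A,B)\subseteq W$. As long as $W\ne0$ and at most $\eta_0n$ positions have been revealed, choose a nonzero vector of $W$ and reveal a new position in its support. Conditionally on the past, this position is deleted with probability at least $\epsilon/2$, and in that case $\dim W$ drops by $1$. Thus $V(A,B)\ne0$ implies that $\lfloor\eta_0n\rfloor+1$ trials produce fewer than $\sigma n$ deletions. A binomial variable with this many trials and success probability $\epsilon/2$ has mean at least $2\sigma n$. By Chernoff's bound, the event has probability at most $\exp(-\sigma n/4)$. Altogether,
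$$
\Pr\big(V(A,B)\ne0\big)\le\exp(-\sigma^2n/4)+n^2\rho^{\sqrt{n/8}}+\exp(-\sigma n/4),
$$
which proves the theorem.
\end{IEEEproof}

\begin{corollary}\label{fixed}
For every $0<\epsilon<1$ there is $c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item Let $A$ and $B$ be independent uniformly random sets of prescribed sizes satisfying (\ref{threshold}). Then $(A,B)$ is annihilating over $F$ except with probability $\exp(-c\sqrt n)$. Equivalently, a random $m\times s$ submatrix of $(\omega^{jx})$ with $m\ge s+\epsilon n$ has rank $s$ except with this probability.
\item Let $n\mid q-1$, and let $a\ge0$ and $k$ satisfy $a+k/n\le1-\epsilon$. Then all but a fraction $\exp(-c\sqrt n)$ of the $q$-ary $[n,k]$ cyclic codes have block error probability at most $\exp(-c\sqrt n)$ on the erasure channel with erasure probability $a$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
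Let $s\le(1-\epsilon)n$. A random set with density $s/n+\epsilon/4$ has at least $s$ elements except with probability $\exp(-\epsilon^2n/8)$. On that event, a uniformly random subset of it of size $s$ is uniformly distributed among all sets of size $s$. Since shrinking $A$ or $B$ preserves the annihilating property, part 1) follows from Theorem \ref{main} with $\epsilon/2$ in place of $\epsilon$.

For part 2), apply this coupling to $B$ only. A codeword of $\cC_B$ is determined by its entries outside $A$ exactly when $V(A,B)=0$. So the block error probability, averaged over the $\binom nk$ cyclic codes, is at most $\exp(-2c\sqrt n)$ for a suitable $c>0$. Markov's inequality gives the claim.
\end{IEEEproof}

By (\ref{singleton}), the factor $1-\epsilon$ in (\ref{threshold}) cannot be replaced by a number greater than $1$. The next two examples show that the order $\sqrt n$ cannot be increased, and that randomness is needed in positive characteristic even for prime length.

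\begin{xmpl}
Let $n=m^2$, and let $f$ be the indicator of the subgroup $S=m\zz_n$. Then $\hat f=mf$, so $V(A,B)\ne0$ whenever both $A$ and $B$ contain $S$. For fixed $a,b>0$ this has probability $(ab)^{\sqrt n}$.
\end{xmpl}

\begin{xmpl}
Let $n=2^m-1$ and $F=\ff_{2^m}$. The trace vector $f(x)=\sum_{i=0}^{m-1}\omega^{2^ix}$, considered in \cite{EKL}, has weight $2^{m-1}$ and a spectrum of size $m$. Its two supports have total size $n/2+O(\log n)$. For the prime length $n=127$ the total is $71$, whereas over the complex numbers it would be at least $128$.
\end{xmpl}

{\em Remark 2:} Theorem \ref{main} concerns exact linear independence. Over the complex numbers, the results of \cite{CR,Tropp} also control condition numbers in their smaller ranges, which our argument does not.

\section{Conclusion}\label{conclusion}
In this paper, we have shown that the dimension bound (\ref{singleton}) is the asymptotic threshold for a random pair of supports to be annihilating, for all lengths and in every characteristic, and we have found the order of the exponent in the failure probability. We have also proved the finite-field Descartes rule of Li and Wu for almost all exponent sets. Several questions are not answered here. We do not know whether the term $\epsilon n$ in (\ref{threshold}) can be removed, that is, whether a random square submatrix of the Fourier matrix is nonsingular with high probability over every finite field. For prime $n$, it would be interesting to decide whether almost all cyclic codes of constant rate over a splitting field have linear minimum distance. Finally, the Li--Wu conjecture for arbitrary exponent sets remains open.

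\end{document}
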